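\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Irreducibility of parabolically induced modules]{A short proof of the
irreducibility of parabolically induced modules for affine Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny and Kashuba proved that an irreducible admissible tensor module of
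nonzero central charge over an infinite dimensional Levi subalgebra of an affine
Lie algebra induces an irreducible module. We deduce this from the
Poincar\'e-Birkhoff-Witt theorem and the Jacobson density theorem. The proof
treats all affine types and all such Levi subalgebras at once, and uses neither
admissibility nor a weight decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a complex affine Kac-Moody algebra, untwisted or twisted, with Cartan
subalgebra $\HH$ and center $\C c$. Its imaginary root spaces generate a
Heisenberg subalgebra $G$. If $c$ acts on a module by a scalar, this scalar is
called the \emph{central charge}.

Modules induced from non-standard Borel subalgebras of $\G$ go back to Jakobsen
and Kac \cite{JK} and to Futorny (see \cite{F}). The corresponding parabolic
subalgebras can have infinite dimensional Levi factors, and at nonzero central
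charge induction from them tends to preserve irreducibility. This was shown in
\cite{FK1} for pseudo parabolic subalgebras, and in \cite{BBFK}, \cite{FK2} for
certain modules over the Levi factor $G+\HH$. Futorny and Kashuba \cite{FK3}
united these results in one theorem on admissible tensor modules. Guerrini,
Kashuba, Morales, de Oliveira and Santos \cite{GKMOS} then removed the
admissibility condition, and Cardoso and Futorny \cite{CF} treated tensor modules
with a Whittaker factor. The purpose of this note is to give a simpler proof of
the theorem of \cite{FK3}.

Let $\PP=\lev\oplus\n$ be a parabolic subalgebra with Levi factor $\lev$ and
radical $\n$. As in \cite{FK3}, we take $\lev\supset G$; Levi factors containing
only a part of $G$ are covered by Remark~\ref{rem-part}. Then
$\lev=\lev^0+G_\lev$, where $\lev^0$ is generated by $\HH$ and the real root
spaces of $\lev$, and $G_\lev\subset G$ is the Heisenberg subalgebra orthogonal
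to the imaginary root spaces of $\lev^0$. A \emph{tensor module} is an
$\lev$-module $V\otimes W$ on which the root spaces of $\lev^0$ act through the
first factor and $G_\lev$ acts through the second. For an $\lev$-module $N$ we
let $\n N=0$ and put
$$M(N)=U(\G)\otimes_{U(\PP)}N,$$
where $U$ denotes the universal enveloping algebra.

\begin{theorem}\label{thm-main}
Let $\PP=\lev\oplus\n$ be a parabolic subalgebra of $\G$ with infinite
dimensional Levi factor $\lev$. If $N$ is an irreducible tensor $\lev$-module of
nonzero central charge, then the $\G$-module $M(N)$ is irreducible.
\end{theorem}

Theorem 1 of \cite{FK3} is the case in which $V$ is an irreducible weight module
and $W$ is $\Z$-graded, irreducible and admissible. For weight modules without
admissibility the statement is \cite[Theorem 1.2]{GKMOS}. Our contribution is the
proof, which imposes no condition on $V$ or $W$.

The arguments in \cite{FK3} and \cite{GKMOS} go by induction on the height of a
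vector, with an induction step taken from \cite[Lemma 5.3]{BBFK}, and treat the
Levi factor $G+\HH$ separately. At height one they must exclude relations of the
form
$$\sum_i x_{n+k_i}w_i=0\quad\text{for all large }|n|,$$
where $x_k\in G$ has degree $k$. In \cite{FK3} this is done using admissibility.
In \cite[Section 3.2]{GKMOS} it is done by a second induction, on the number of
terms, and by elimination in a system of equations with operator coefficients.

We need neither induction. A single PBW coefficient of an $\n$-invariant vector,
of any height, already gives such a relation (Lemma~\ref{lem-pbw}). The density
theorem then replaces all the $w_i$ by multiples of one vector, and one
commutator gives a contradiction (Lemma~\ref{lem-density}). Two ideas are kept
from the earlier work: testing a vector against root vectors of very large degree
\cite{BBFK}, and playing the degrees $n$ and $-n$ against each other in the
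Heisenberg algebra \cite{FK3}, \cite{GKMOS}. The use of the density theorem on
one factor of a tensor product is a standard device.

\section{Preliminaries}

We use the loop realization of $\G$ \cite[Theorems 7.4 and 8.3]{K}. Let $\g$ be a
simple finite dimensional Lie algebra with Cartan subalgebra $\h$ and Killing
form $(\,\cdot\,|\,\cdot\,)$. This form is positive definite on the real span
$\h_\R$ of the coroots. Let $\sigma$ be a diagram automorphism of $\g$ of order
$r\in\{1,2,3\}$. For a $\sigma$-stable subspace $\mathfrak a\subset\g$, let
$\mathfrak a_k$ be the eigenspace of $\sigma$ with eigenvalue
$\exp(2\pi\sqrt{-1}\,k/r)$, and put
$L(\mathfrak a)=\bigoplus_{k\in\Z}\mathfrak a_k\otimes t^k$. For a suitable pair
$(\g,\sigma)$, and after rescaling $c$, we have
$$\G=L(\g)\oplus\C c\oplus\C d,\qquad \HH=\h_0\oplus\C c\oplus\C d,$$
$$[a\otimes t^k,b\otimes t^m]=[a,b]\otimes t^{k+m}+k\,\delta_{k,-m}(a|b)\,c,
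\qquad [d,a\otimes t^k]=k\,a\otimes t^k.$$
We write $\deg(a\otimes t^k)=k$. The imaginary roots are $k\delta$, $k\neq0$,
with root spaces $\h_k\otimes t^k$. The real root spaces are one-dimensional, and
only finitely many of them have a given degree.

We also need the following classical fact.

\begin{proposition}[Jacobson, Dixmier]\label{prop-density}
Let $S$ be an irreducible module over a unital associative $\C$-algebra $A$ of
countable dimension, and let $F\subset S$ be a finite dimensional subspace. Then
every linear map $F\to S$ is given by the action of an element of $A$.
\end{proposition}

\begin{proof}
The division algebra $\operatorname{End}_AS$ embeds in the cyclic module $S$, so
it has countable dimension. Hence it contains no copy of the field $\C(T)$, and
therefore equals $\C$. The claim is now the Jacobson density theorem
\cite[Section 11]{L}.
\end{proof}

\section{Parabolic induction}

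\subsection{Parabolic subalgebras}

Fix $h\in\h_0\cap\h_\R$. The operator $\ad h$ has finitely many eigenvalues on
$\G$, all real. Let $\G^j$ be the eigenspace with eigenvalue $j$, and put
$$\lev=\G^0,\qquad \n=\bigoplus_{j>0}\G^j,\qquad
\bar\n=\bigoplus_{j<0}\G^j,\qquad \PP=\lev\oplus\n .$$
Every parabolic subalgebra whose Levi factor contains $G$ has this form. Indeed,
up to conjugacy these are the subalgebras $\PP_J$, where $J$ is a set of simple
roots of the underlying finite root system (\cite{F}, \cite[Section 3.2]{FK3}).
One obtains $\PP_J$ by letting these simple roots take the value $0$ on $h$ if
they lie in $J$, and the value $1$ otherwise.

The centralizer of $h$ in $\g$ is the orthogonal direct sum of a semisimple ideal
$\s$ and its center $\z\subset\h$. Both are $\sigma$-stable, and $h\in\z$. In the
notation of the Introduction,
$$\lev^0=L(\s)+\HH,\qquad G_\lev=\C c\oplus\bigoplus_{k\neq0}\z_k\otimes t^k .$$
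So an element $b\in\lev$ of nonzero degree is uniquely a sum $b=b'+p(b)$ with
$b'\in L(\s)$ and $p(b)\in L(\z)$. Note that $p(b)=0$ if $b$ lies in a real root
space.

\begin{proposition}\label{prop-root}
Let $j>0$ and let $y\in\G^{-j}$ be a root vector with root $\gamma$. Then there
exist $z\in\z$ with $(z|z)\neq0$ and root vectors $x_n\in\G^j$ with roots
$-\gamma+n\delta$ such that $p([x_n,y])=z\otimes t^n$ for all nonzero
$n\in r\Z$.
\end{proposition}

\begin{proof}
Write $y=f\otimes t^m$, where $f$ has $\h_0$-weight $-\beta$. Choose
$e\in\g_{-m}$ of weight $\beta$ with $(e|f)=1$, and put $x_n=e\otimes t^{n-m}$.
Then $[x_n,y]=h_\beta\otimes t^n$, where $h_\beta\in\h_0\cap\h_\R$ is dual to
$\beta$. Let $z$ be the orthogonal projection of $h_\beta$ to $\z$. Since $\z$ is
an intersection of kernels of roots of $\g$, we have $z\in\h_\R$. Moreover
$(z|h)=\beta(h)=j$, so $z\neq0$ and $(z|z)>0$.
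\end{proof}

\subsection{Induced modules and tensor modules}

By the PBW theorem, $M(N)=U(\bar\n)\otimes N$ as a vector space. The modules
$M(N)$ are known as \emph{generalized Imaginary Verma modules}. A vector
$v\in M(N)$ is \emph{$\n$-invariant} if $\n v=0$.

If $N=V\otimes W$ is a tensor module, then an element $b\in\lev$ of nonzero
degree acts by
\begin{equation}\label{eq-action}
b(v\otimes w)=b'v\otimes w+v\otimes p(b)w .
\end{equation}
The same formula lets $b$ act on $V\otimes S$ for any subquotient $S$ of the
$G_\lev$-module $W$. The action of $d$ on $N$ will play no role.

\section{Irreducibility of generalized Imaginary Verma modules}

As in \cite{FK3}, the main theorem follows from a description of the invariants.
Here $N$ need not be irreducible.

\begin{theorem}\label{thm-inv}
If $N$ is a tensor $\lev$-module of nonzero central charge, then every
$\n$-invariant vector of $M(N)$ lies in $1\otimes N$.
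\end{theorem}

The first lemma extracts a linear relation in $N$ from an invariant vector, and
the second shows that no such relation exists.

\begin{lemma}\label{lem-pbw}
Let $N$ be any $\lev$-module, and suppose that $M(N)$ has an $\n$-invariant
vector outside $1\otimes N$. Then there exist $j>0$, root vectors
$y_1,\dots,y_s\in\G^{-j}$ with distinct roots, and $w_1,\dots,w_s\in N$, not all
zero, such that
\begin{equation}\label{eq-rel}
\sum_{i=1}^s\,[x,y_i]\,w_i=0\quad\text{for all root vectors $x\in\G^j$ with
$|\deg x|$ large enough.}
\end{equation}
\end{lemma}

\begin{proof}
All roots of $\bar\n$ are real, so $\bar\n$ has a basis $B$ with one vector in
each root space. Order $B$ so that $|\deg b|$ is nondecreasing, and write the
invariant vector as $v=\sum_Y Y\otimes w_Y$, where $Y$ runs over the ordered
monomials in $B$. Among the monomials with $w_Y\neq0$, let $k\geq1$ be the
greatest length and $D$ the greatest value of $|\deg b|$ on a factor $b$. Take
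one of these monomials of length $k$ and delete one factor from it. Let $Z$ be
the remaining monomial, and let the deleted factor lie in $\G^{-j}$. We compute
the coefficient of $Z$ in $xv=0$, for a root vector $x\in\G^j$ with
$|\deg x|>(k+1)D$.

Let $Y=b_1\cdots b_l$ with $w_Y\neq0$. Moving $x$ to the right gives
$$xY\otimes w_Y=\sum_{A\subset\{1,\dots,l\}}Y_A\,x_A\otimes w_Y .$$
Here, for $A=\{a_1<\dots<a_m\}$, the monomial $Y_A$ is $Y$ with the factors
$b_{a_1},\dots,b_{a_m}$ removed, and $x_A=[\dots[x,b_{a_1}],\dots,b_{a_m}]$, with
$x_\emptyset=x$. Each nonzero $x_A$ is a root vector with $|\deg x_A|>D$, and
there are three possibilities.
\begin{itemize}
\item If $x_A\in\n$, the term vanishes.
\item If $x_A\in\bar\n$, then $Y_Ax_A$ is a multiple of an ordered monomial whose
last factor has $|\deg|>D$. This monomial is not $Z$.
\item If $x_A\in\lev$, the term is $Y_A\otimes x_Aw_Y$, and $A\neq\emptyset$.
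Since $Z$ has length $k-1$, the equality $Y_A=Z$ forces $l=k$ and $A=\{a\}$, with
$b_a\in\G^{-j}$.
\end{itemize}
For $y\in B$ let $Z_y$ be the ordered monomial obtained by inserting $y$ into
$Z$, and let $m_y\geq1$ be the multiplicity of $y$ in $Z_y$. The coefficient of
$Z$ in $xv$ is then
$$\sum_{y\in B\cap\G^{-j}}[x,y]\,(m_y\,w_{Z_y}).$$
The vectors $m_yw_{Z_y}$ do not depend on $x$. Only finitely many of them are
nonzero, and at least one is, by the choice of $Z$. This gives \eqref{eq-rel}.
\end{proof}

\begin{lemma}\label{lem-density}
Let $N=V\otimes W$ be a tensor module of nonzero central charge, let $j>0$, and
let $y_1,\dots,y_s\in\G^{-j}$ be root vectors with distinct roots. If
$w_1,\dots,w_s\in N$ satisfy \eqref{eq-rel}, then all $w_i$ are zero.
\end{lemma}

\begin{proof}
Suppose not. We first reduce to the case $w_i=v_i\otimes w$, with the same $w$
for all $i$. Let $F\subset W$ be the smallest subspace such that $V\otimes F$
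contains all $w_i$. It is nonzero and finite dimensional, so the $G_\lev$-module
$U(G_\lev)F$ has an irreducible quotient $S$ (gradings are ignored). The images
$\bar w_i\in V\otimes S$ satisfy \eqref{eq-rel}. They are not all zero, because
$F$ is minimal and its image generates $S$.

Choose $\lambda\in S^*$ such that the vectors $v_i=(1\otimes\lambda)\bar w_i\in V$
are not all zero, and choose a nonzero $w\in S$. By
Proposition~\ref{prop-density}, some $u\in U(G_\lev)$ acts on the image of $F$ as
$f\mapsto\lambda(f)w$. Thus $u\bar w_i=v_i\otimes w$. Since $u$ involves only
finitely many degrees, it commutes with $[x,y_i]\in\lev$ when $|\deg x|$ is
large. Applying $u$ to \eqref{eq-rel} we get
\begin{equation}\label{eq-pure}
\sum_i\,[x,y_i]\,(v_i\otimes w)=0\quad\text{for all root vectors $x\in\G^j$ with
$|\deg x|$ large enough.}
\end{equation}

Discard the indices with $v_i=0$, and renumber so that $y_1$ has the greatest
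degree among the remaining $y_i$. Choose $\xi\in V^*$ with $\xi(v_1)=1$, and let
$z$ and $x_n$ be given by Proposition~\ref{prop-root} for $y=y_1$. For $n\in r\Z$
with $|n|$ large put
$$a_n=\sum_i\xi(v_i)\,p([x_n,y_i])\in G_\lev .$$
Apply $\xi\otimes1$ to \eqref{eq-pure} with $x=x_n$. By \eqref{eq-action} we
obtain $a_nw\in\C w$. So $w$ is a common eigenvector of $a_n$ and $a_{-n}$, and
$[a_n,a_{-n}]w=0$.

On the other hand, $[x_n,y_i]$ has degree $n+\deg y_i-\deg y_1\leq n$. If
equality holds and $i\neq1$, then the roots of $y_i$ and $y_1$ are not congruent
modulo $\delta$, so $[x_n,y_i]$ is zero or a real root vector and is killed by
$p$. Hence
$$a_n=z\otimes t^n+(\text{terms of degree less than }n).$$
Homogeneous elements of $G_\lev$ commute unless their degrees add up to zero.
Therefore $[a_n,a_{-n}]=n(z|z)c$, which acts on $w$ by a nonzero scalar. This is
a contradiction.
\end{proof}

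\subsection{Proof of Theorems \ref{thm-inv} and \ref{thm-main}}

Theorem~\ref{thm-inv} is immediate from Lemmas~\ref{lem-pbw}
and~\ref{lem-density}.

Now let $N$ be irreducible, and let $v$ be a nonzero vector in a submodule $M'$
of $M(N)$. Grade $M(N)=U(\bar\n)\otimes N$ by the eigenvalues of $\ad h$ on the
first factor. These are nonpositive and $\G^j$ raises them by $j$, so all
sufficiently long products of elements of $\n$ kill $v$. A longest product that
does not kill $v$ (possibly the empty one) sends $v$ to a nonzero $\n$-invariant
vector of $M'$. By Theorem~\ref{thm-inv} this vector lies in $1\otimes N$. Since
$N$ is irreducible, $M'$ contains $1\otimes N$, and so $M'=M(N)$. \qed

\begin{remark}\label{rem-part}
\rm In \cite[Section 3.2]{FK3} the authors also mention parabolic subalgebras
whose Levi factor contains only a part of $G_\lev$. These reduce to the case
above. Let $G_\lev=G'+G''$, where $G'$ and $G''$ are commuting graded subalgebras
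meeting in $\C c$. Let $G''=G''_-\oplus\C c\oplus G''_+$ be a graded triangular
decomposition, and put
$$\PP'=(\lev^0+G')\oplus(G''_+\oplus\n).$$
Let $N=V\otimes W$ be an irreducible tensor module over $\lev^0+G'$ of nonzero
central charge. Inducing it from $\PP'$ to $\PP$ gives the tensor $\lev$-module
$N\otimes\mathcal F=V\otimes(W\otimes\mathcal F)$, where $\mathcal F=U(G''_-)$ is
the irreducible Fock module of $G''$. By Proposition~\ref{prop-density} applied
to $\mathcal F$, every nonzero submodule of $N\otimes\mathcal F$ meets
$N\otimes1$ nontrivially. So $N\otimes\mathcal F$ is irreducible, and by
Theorem~\ref{thm-main} so is
$U(\G)\otimes_{U(\PP')}N=M(N\otimes\mathcal F)$. The case $G'=\C c$ is the pseudo
parabolic induction of \cite{FK1}.
\end{remark}

\begin{remark}
\rm It is conjectured that $M(N)$ is irreducible for every irreducible
$\lev$-module $N$ of nonzero central charge, tensor or not (see \cite{FKS}). We
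do not prove this here. The tensor structure enters only in
Lemma~\ref{lem-density}, so it would suffice to extend that lemma.
\end{remark}

\end{document}
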